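\documentclass[aps,prb,floatfix,amsmath,amssymb,nofootinbib,twocolumn]{revtex4-1}
\usepackage{bm}
\allowdisplaybreaks[1]
\def\bb{\mathbf{b}}
\def\uu{\mathbf{u}}
\def\xx{\mathbf{x}}
\def\GG{\mathbf{G}}
\def\KK{\mathbf{K}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}

\begin{document}

\title{Ising Criticality and Triatic Order in Molten Antiferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A six-state clock antiferromagnet on a triangular crystal has been predicted to melt into antiferromagnetic hexatic and liquid phases. The prediction rests on flow equations that run to strong coupling, and it left open the nature of the transition to the ordinary hexatic. We treat the problem non-perturbatively, using lattice versions of the same Coulomb gas. We prove that the antiferromagnetic hexatic exists and show that it has a local, threefold order parameter. We solve its transition to the ordinary hexatic exactly, for both dense and dilute dislocations: it is continuous and in the Ising class. The antiferromagnetic liquid, by contrast, is analytically connected to the ordinary liquid, although we prove that it has non-local long-range order. Finally, we construct a compensated antiferromagnet on a Bravais lattice that does survive as a thermodynamically distinct isotropic liquid.
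\end{abstract}

\maketitle

{\em Introduction --} An antiferromagnet is defined through its sublattices, and melting erases them. Two dimensions (2D) is the natural place to ask what remains, because melting there can proceed gradually, by the unbinding of dislocations and then of disclinations \cite{KTHNY}. Is a molten antiferromagnet a distinct thermodynamic phase? What is its order parameter? How does it turn into an ordinary fluid?

Shamai and Podolsky \cite{SP} studied this problem for the six-state, three-sublattice order of buckled ion crystals \cite{buckling}. From renormalization group (RG) equations at infinitesimal defect fugacities, they predicted an antiferromagnetic (AF) hexatic, and they argued for an AF liquid. They described both as topologically ordered, with a non-local order parameter. They placed the end of the boundary between the two hexatics at a self-dual magnetic stiffness, $K_m=18$. The flow runs away there, and the order of the transition was left undecided.

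Later work concentrated on Ising N\'eel order on the square lattice. Simulations found an AF tetratic \cite{AP}. Weinstein {\em et al.} \cite{WAPA}, building on Refs.~\onlinecite{CdNS,FS}, then argued that it is not a separate thermodynamic phase. It differs from the ordinary tetratic only by a computational transition, in the ability to reconstruct the sublattices.

In this Letter, we show that the triangular problem has a different answer, and we obtain it without expanding in the fugacities. We first omit disclinations. We prove that chiral magnetic order coexists with short-range positional order, and we solve the transition between the two hexatics. We then include disclinations and establish the three fluid phases in Table~\ref{tab:phases}. The results are exact statements about coarse-grained lattice models, except for two remarks that are marked as RG arguments.

\begin{table}[b]
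\caption{Fluid phases in the presence of disclinations. The middle columns give the decay of the sixfold and threefold bond correlations. The last column gives conditions under which each phase is proved to occur. $K_A$ is the Frank constant and $\beta_V$ is the critical coupling of the Villain model.}
\label{tab:phases}
\begin{ruledtabular}
\begin{tabular}{llll}
Phase & $\Psi_6$ & $\Psi_3$ & Sufficient condition\\
\hline
hexatic & power & exp. & $K_A>36\beta_V$, $K_m<18$\\
AF hexatic & power & power & $K_A>36\beta_V$, $K_m>24\pi\beta_V$\\
liquid & exp. & exp. & $K_A\le 5/2$, any $K_m$
\end{tabular}
\end{ruledtabular}
\end{table}

{\em Antiferromagnetic hexatic --} Let $\Lambda$ be the triangular lattice of unit spacing, and let $\KK$ be a corner of its Brillouin zone. In a patch of crystal displaced by $\uu$, the heights (or spins) are
\begin{equation}
z(\mathbf r)=A\cos\left[\theta+\KK\cdot(\mathbf r-\uu)\right],\quad \theta=\frac{\pi}{6}(2n+1).
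\end{equation}
The six values of $n$ give the six ways to put $(+,0,-)$ on the sublattices. A lattice translation shifts $\theta$ by a multiple of $2\pi/3$. A $60^\circ$ rotation sends $\theta\to-\theta$, and the spin flip $z\to-z$ sends $\theta\to\theta+\pi$.

Free dislocations disorder every quantity that changes under a lattice translation. They need not disorder the chirality
\begin{equation}
\sigma=\sin3\theta=(-1)^n ,
\end{equation}
which records the cyclic order of the heights around an upward triangle. The chirality is odd under the spin flip and under a $60^\circ$ rotation. If $\phi$ is the orientation of the local crystal axes, $\sigma e^{3i\phi}$ is therefore independent of the choice of axes.

This quantity is local. For a particle $\alpha$ whose neighbors $\gamma$ lie at bond angles $\phi_{\alpha\gamma}$, define
\begin{equation}
\Psi_3(\alpha)=\sum_{\gamma}(z_\gamma-z_\alpha)^3\,e^{3i\phi_{\alpha\gamma}} .
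\label{eq:psi3}
\end{equation}
The three cyclic differences of the sublattice heights add up to zero. The sum of their cubes is thus three times their product, which is proportional to $A^3\sin3\theta$. Hence $\Psi_3$, averaged over a triangle, is proportional to $\sigma e^{3i\phi}$, and its square is proportional to the usual $\Psi_6=e^{6i\phi}$. We will find that the AF hexatic is the phase in which $\Psi_3$ orders. It is a {\em triatic}.

{\em Lattice model --} We divide the plane into coarse-grained cells $i$ on a square grid, each with a displacement $\uu_i$ and a clock angle $\theta_i$. The shift $(\uu,\theta)\to(\uu+\bb,\theta+2\pi q)$ leaves a patch unchanged if $(\bb,q)$ belongs to
\begin{equation}
\Gamma=\{(\bb,q):\ \bb\in\Lambda,\ \ 2\pi q=\KK\cdot\bb \ {\rm mod}\ 2\pi\}.
\end{equation}
We sum over such a shift on every link $e=ij$. The oriented sum $(\bb_p,q_p)$ of the shifts around a plaquette $p$ gives the Burgers vector and vorticity inside it. The reduced energy is
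\begin{align}
H={}&\sum_{e}\Big[\pi K_l|\uu_i-\uu_j-\bb_e|^2+\frac{K_m}{4\pi}(\theta_i-\theta_j-2\pi q_e)^2\Big]\nonumber\\
&+\sum_p\left[E_l|\bb_p|^2+E_m(3q_p)^2\right],
\label{eq:H}
\end{align}
with core energies $E_l,E_m\ge0$. We use rectangles with free boundaries and take the infinite-volume limit.

Equation (\ref{eq:H}) is the Villain form \cite{JKKN} of the Coulomb gas of Ref.~\onlinecite{SP}, with the same normalization of the stiffnesses $K_l$ and $K_m$. The clock fugacity is $y_6=1$. Composite dislocations, which carry a third of a vortex, have fugacity $e^{-E_l-E_m}$. Double dislocations have fugacity $e^{-3E_l}$, and vortices $e^{-9E_m}$. The model also retains the Aharonov-Bohm phase between vortices and clock charges, which was dropped in Ref.~\onlinecite{SP}. That phase is essential, since without it the partition function factorizes into a defect part and a clock part.

{\em Phase diagram --} Our results are expressed through an effective Ising coupling $J(K_m)$,
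\begin{equation}
e^{2J}=\frac{\sum_{k\ \rm even}e^{-\pi K_mk^2/36}}{\sum_{k\ \rm odd}e^{-\pi K_mk^2/36}} .
\label{eq:J}
\end{equation}
It increases smoothly with $K_m$, and it reaches Onsager's critical value, $\sinh 2J_c=1$, exactly at $K_m=18$. We also define
\begin{align}
M(J)&=\left(1-\sinh^{-4}2J\right)^{1/8},\\
\epsilon(K_l)&=6t+6t^3+6t^4+12t^7+\dots,\quad t=e^{-4\pi/(9K_l)},
\label{eq:eps}\\
K_l'&=K_l+8E_l/\pi,\qquad K_m'=K_m+72E_m/\pi .
\end{align}
The series (\ref{eq:eps}) runs over the shells of a triangular lattice. Bragg correlations are those of $e^{i(s\theta-\GG\cdot\uu)}$, where $s$ is an integer, $\GG\neq0$, and $\GG-s\KK$ is a reciprocal vector of $\Lambda$. They include the density ($s=0$) and magnetic ($s=1$) peaks.

Appendix \ref{app:phases} proves the following.

(i) If $K_m>18$, then for all $K_l$, $E_l$ and $E_m$, and at all distances,
\begin{equation}
\langle\sigma_i\sigma_j\rangle\ge M\big(J(K_m)\big)^2>0 .
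\label{eq:LRO}
\end{equation}

(ii) If $K_l'\le0.48$, all Bragg correlations decay exponentially, for all $K_m$ and $E_m$.

(iii) The correlation $\langle\sigma_i\sigma_j\rangle$ decays exponentially if $\epsilon=\epsilon(K_l')<1$ and
\begin{equation}
\left(1+e^{2J(K_m')}\right)\frac{1+\epsilon}{1-\epsilon}<2+\sqrt2 .
\label{eq:para}
\end{equation}

(iv) If $K_l>4\pi\beta_V$, the density has quasi-long range order, for all $K_m$, $E_l$ and $E_m$.

By (i) and (ii), the whole region $K_m>18$, $K_l'\le0.48$ is molten and breaks the spin-flip symmetry. This is the AF hexatic. Statements (ii) and (iii) give the ordinary hexatic, and (iv) gives a solid. Note that (i) holds even at $E_l=E_m=0$, so the order survives a finite density of single dislocations. Note also that the magnetic Bragg correlations are short-ranged in both hexatics, so they do not provide an order parameter.

The chirality correlation increases with $K_m$ (App.~\ref{app:tools}). Long-range order therefore sets in at a single threshold $K_m^c$. For $E_l=E_m=0$, (i) and (iii) confine it to
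\begin{equation}
18-O\big(e^{-4\pi/(9K_l)}\big)\le K_m^c(K_l)\le18 .
\end{equation}

{\em Transition between the two hexatics --} In either hexatic the Burgers vectors are screened. Following Ref.~\onlinecite{SP}, we therefore study the transition at $K_l\to0$. We solve it in two settings.

First, for $E_l=E_m=0$, the sum over defects in Eq.~(\ref{eq:H}) can be done link by link. What remains is exactly the nearest-neighbor Ising model for $\sigma$, with coupling (\ref{eq:J}). The transition is continuous and lies at $K_m=18$. It has a logarithmic specific heat and exponents $\nu=1$, $\beta=1/8$ and $\eta=1/4$ \cite{Ising}.

Second, consider dilute dislocations and a weak clock term, which is the regime of the runaway flow. Here we use a solid-on-solid form of the model. The sites of the grid carry the six angles above. Its faces carry the six intermediate angles, $\theta\in\pi\ZZ/3$, for which we define $\tau=\cos3\theta=\pm1$. From a site to an adjacent face, $\theta$ steps by $\pm\pi/6$, up to a lattice translation. All the steps are then fixed by $\sigma$ and $\tau$.

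Each link is the diagonal of a rhombus formed by two sites and two faces. The four steps around it add up to $\pm2\pi/3$ if both $\sigma$ and $\tau$ change across the rhombus, and to zero otherwise. The first case is a composite dislocation. We assign the weights
\begin{equation}
\begin{array}{c|cc}
 &\ \tau=\tau'\ &\ \tau\neq\tau'\ \\ \hline
\sigma=\sigma' & g & f\\
\sigma\neq\sigma' & 1 & y
\end{array}
\qquad
\begin{array}{l}
f=1+\sqrt2\,y_6,\\[2pt] g=\sqrt{1+f^2-y^2}.
\end{array}
\label{eq:weights}
\end{equation}
Here $0\le y<1$ is the dislocation fugacity. The parameter $y_6\ge0$ favors locking to the site angles over the face angles, so it is the clock term.

Appendix \ref{app:twoIsing} shows that $\sigma$ is the product of the spins of two independent Ising models, with couplings
\begin{equation}
\sinh2J_\pm=\frac{f\pm gy}{1-y^2}.
\label{eq:Jpm}
\end{equation}
At $y=y_6=0$ both are critical, and $\langle\sigma_i\sigma_j\rangle\sim r^{-1/2}$. Comparison with the spin-wave form $r^{-9/K_m}$ identifies this as the self-dual point $K_m=18$ of Ref.~\onlinecite{SP}. For $y>0$ we always have $J_+>J_c$, whereas $J_-$ crosses $J_c$ linearly on the line
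\begin{equation}
y_6=y .
\end{equation}
Thus {\em for every fugacity $0<y<1$ there is a single, continuous Ising transition}. The runaway flow ends at an Ising critical point. For $y_6>y$ the order parameter is
\begin{equation}
\langle\sigma\rangle=M(J_+)M(J_-)\simeq\left[32\,(y_6^2-y^2)\right]^{1/8},
\label{eq:op}
\end{equation}
where the last form holds at small fugacities. The two Ising models are the lattice counterparts of the two Majorana fermions of the self-dual sine-Gordon theory \cite{LGN}.

Away from these two solvable families we rely on the usual RG argument. The only relevant Ising operator that is even under the spin flip is the energy density, of dimension 1. A weak screened elastic interaction therefore only shifts the transition. The leading coupling to the bond angle is the energy density times $(\nabla\phi)^2$, which has dimension 3 and is irrelevant.

{\em Antiferromagnetic liquid --} We now add disclinations, at $K_l=0$ and without extra core energies. Each cell acquires an orientation $\phi_i$. Each link acquires a rotation of the axes by $\pi r_e/3$, with $r_e\in\ZZ$, as in gauge theories of nematics \cite{Liu}. An odd rotation reverses $\theta$, so
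\begin{align}
H=\sum_e\Big[&\frac{K_A}{2}\Big(\phi_i-\phi_j-\frac{\pi r_e}{3}\Big)^2\nonumber\\
&+\frac{K_m}{4\pi}\big(\theta_i-(-1)^{r_e}\theta_j-2\pi q_e\big)^2\Big],
\label{eq:Hdisc}
\end{align}
with $q_e\in\ZZ/3$. The defects now permute the sublattices by the non-Abelian group $S_3$. Nevertheless, they can be summed exactly (App.~\ref{app:discl}). The result depends only on the phase $\Phi=3\phi+\pi n$ of $\Psi_3$, through the link weight
\begin{equation}
W=\sum_{m\in\ZZ}\exp\Big[-\frac{K_A}{18}(\Phi_i-\Phi_j-\pi m)^2+J(-1)^m\Big].
\label{eq:KLG}
\end{equation}
This is the generalized $XY$ model of Korshunov and of Lee and Grinstein \cite{KLG,SLF}. Its half vortices are the single disclinations, and its full vortices are the double ones. Appendix \ref{app:discl} proves the following.

(v) If $K_A>36\beta_V$, then $\Psi_6$ has quasi-long range order for all $K_m$.

(vi) The correlations of $\Psi_3$ decay exponentially if $K_m<18$. They have quasi-long range order if
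\begin{equation}
\frac{9}{K_A}+\frac{18\pi}{K_m}<\frac{1}{\beta_V}.
\label{eq:triatic}
\end{equation}

(vii) If $K_A\le5/2$, both correlations decay exponentially for all $K_m$. If $K_A\le2/3$, the free energy is analytic for all $K_m>0$. Apart from a single-link term, it is analytic in $\tanh J$ up to and including $K_m=\infty$.

Statements (v)--(vii) give Table~\ref{tab:phases}. In particular, the two hexatics remain distinct when disclinations are allowed. The two liquids do not. At $K_m=\infty$ single dislocations and disclinations are absent, so this limit is the ideal AF liquid. By (vii), it is joined to the paramagnetic liquid without any singularity.

At the RG level, Eq.~(\ref{eq:KLG}) also gives a purely structural signature. The exponents in the AF hexatic obey $\eta_6=4\eta_3$, and double disclinations unbind at $\eta_3=1/4$. Hence $\eta_6$ can reach 1, four times the limit for an ordinary hexatic.

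{\em Non-local order --} There is still a precise sense in which the AF liquid is ordered. In the spirit of Ref.~\onlinecite{WAPA}, suppose that we know the lattice configuration, including its defects, but none of the spins. From it we compute a guess $\hat g_{ij}$ for the symmetry operation that takes $\theta_j$ to $\theta_i$, and we define
\begin{equation}
C_{ij}=\langle\cos(\theta_i-\hat g_{ij}\theta_j)\rangle .
\end{equation}
Appendix \ref{app:hidden} proves, for both Eq.~(\ref{eq:H}) and Eq.~(\ref{eq:Hdisc}):

(viii) If $K_m\ge72$, then for all values of the other couplings there is a rule $\hat g$ with $C_{ij}\ge0.87$ at all distances. If $K_m\le1.7$ and $E_m=0$, then $C_{ij}$ decays exponentially for every rule.

This establishes the non-local order anticipated in Ref.~\onlinecite{SP}. Together with (vii), it proves that the liquid has a computational transition at which the free energy is analytic.

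{\em Discussion --} Timm \cite{Timm} argued that antiferromagnetism survives melting in lattices with a basis, when the elementary defects do not frustrate it. He noted threefold bond order in the molten honeycomb lattice. For an isotropic AF liquid he required two sublattices that no translation or rotation exchanges. Our results show that frustration by the defects is not itself an obstacle. What matters is which spatial operation undoes the spin flip (App.~\ref{app:general}).

If a translation undoes it, no local magnetic order parameter survives in the melt. This is the N\'eel case of Refs.~\onlinecite{CdNS,WAPA}. If a rotation undoes it but no translation does, the order survives in the hexatic and is lost in the liquid. This is the case of the buckled crystal. If only a reflection undoes it, the state is compensated and yet survives as a distinct isotropic liquid. Appendix \ref{app:general} gives a solvable example on a Bravais lattice, in which every elementary dislocation frustrates the order.

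Our proofs concern coarse-grained models rather than a specific interaction between particles. The proof of melting in (ii) needs a small elastic core energy $E_l$, although $E_m$ is arbitrary. The numerical constants in the sufficient conditions are not optimal, apart from $K_m=18$. The order parameter (\ref{eq:psi3}) does not depend on these restrictions, and it can be evaluated directly from images of a buckled layer.

\appendix

\section{Comparison inequalities}
\label{app:tools}

{\em Gaussian weights --} Let $X$ be a closed subgroup of $\RR^N$ that spans $\RR^N$. Give it the weight $e^{-H}$ relative to its uniform measure, with $H$ a positive definite quadratic form. Poisson summation shows that $\langle\cos\ell\cdot x\rangle\ge0$ for every $\ell$. Moreover, {\em this average does not decrease when a non-negative quadratic form is added to $H$}. This is due to Regev and Stephens-Davidowitz \cite{RSD}, whose inequalities were applied to height models in Ref.~\onlinecite{AHPS}. We include the short proof, which uses Ginibre's duplication \cite{Ginibre}.

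It suffices to add $\lambda(v\cdot x)^2$. Take independent copies $x,x'$, and set $x_\pm=x\pm x'$ and $F(x)=(v\cdot x)\sin(\ell\cdot x/2)$. Then
\begin{align}
\partial_\lambda\langle\cos\ell\cdot x\rangle
&=-\tfrac12\big\langle[(v\cdot x)^2-(v\cdot x')^2]\nonumber\\
&\qquad\times[\cos\ell\cdot x-\cos\ell\cdot x']\big\rangle\nonumber\\
&=\langle F(x_+)F(x_-)\rangle .
\end{align}
The pair $(x_+,x_-)$ ranges over all pairs in $X$ that lie in a common coset of $2X$. Also, $H(x)+H(x')=\frac12[H(x_+)+H(x_-)]$. Given the coset, $x_+$ and $x_-$ are therefore independent and identically distributed. The derivative is an average of squares, as required. We refer to this property as monotonicity. Zero and infinite couplings are reached as limits in finite volume.

We also need Gaussian domination \cite{Banaszczyk},
\begin{equation}
\langle e^{v\cdot x}\rangle\le\exp\max_{x\in\RR^N}\left[v\cdot x-H(x)\right].
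\label{eq:domination}
\end{equation}
It follows by completing the square. By Poisson summation, a shifted Gaussian has no more weight on $X$ than a centered one.

{\em Nearly constant weights --} Consider a nearest-neighbor model on the grid with link weights $W\in[1-\epsilon,1+\epsilon]$. Suppose that each $W$ is invariant under a compact group acting on both ends of its link. Let $O_i$ be a bounded observable whose average over that group vanishes. {\em If $\epsilon<1/3$, then $\langle O_iO'_j\rangle$ decays exponentially for every bounded $O'_j$.}

To see this, write $W=(1-\epsilon)+(W-1+\epsilon)$, and call a link open when the second term is chosen. Given the site variables, links are open independently, with probability at most $2\epsilon/(1+\epsilon)<1/2$. Given the open links, the group acts separately on each cluster. The correlation thus vanishes unless $i$ and $j$ share a cluster. That probability decays exponentially for bond percolation below $1/2$ \cite{Kesten}.

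{\em Reference models --} In the square-lattice Ising model, correlations decay exponentially for $J<J_c$. For $J>J_c$ they are at least $M(J)^2$ and tend to this value \cite{Ising}.

The Villain model has link weight $\sum_me^{-\beta(\varphi_i-\varphi_j-2\pi m)^2/2}$. Above a threshold $\beta_V\le3/(2\ln2)$, the sum of $\langle\cos(\varphi_i-\varphi_j)\rangle$ over the sites $j$ at any fixed graph distance from $i$ is at least 1 \cite{FrSp,AHPS}. This lower bound is what we mean by quasi-long range order. Numerically, $\beta_V\approx0.75$ \cite{SLF}.

\section{Derivation of the phase diagram}
\label{app:phases}

{\em Gaussian form --} Introduce the link variables
\begin{equation}
\xx_e=\uu_i-\uu_j-\bb_e,\qquad k_e=n_i-n_j-6q_e\in\ZZ,
\end{equation}
and let $d$ denote the oriented sum around a plaquette. Then $(d\xx,dk/6)=-(\bb_p,q_p)\in\Gamma$. Conversely, any $(\xx,k)$ that obeys this constraint arises in this way, as one sees by integrating along a spanning tree. These variables therefore range uniformly over a closed subgroup. With $\kappa=\pi K_m/18$,
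\begin{align}
H={}&\sum_e\Big[\pi K_l|\xx_e|^2+\frac\kappa2k_e^2\Big]\nonumber\\
&+\sum_p\Big[E_l|d\xx|^2+\frac{E_m}{4}(dk)^2\Big].
\end{align}
Chirality and Bragg correlations are averages of the cosine of a linear function of $(\xx,k)$, summed along a path. For example, $\sigma_i\sigma_j=\cos(\pi\sum k_e)$. Monotonicity thus applies to all of them. They also increase with the volume, so their limits exist.

A plaquette has four links, and a link borders at most two plaquettes. Hence $\sum_p(dk)^2\le8\sum_ek_e^2$, and similarly for $\xx$. Each correlation is therefore bounded above by its value at $(K_l',K_m')$ with $E_l=E_m=0$. It is bounded below by its value at $(K_l,K_m)$ with $E_l=E_m=0$. We can set the core energies to zero in the rest of this Appendix.

{\em Link weight --} Let $\Lambda'\subset\Lambda$ be the $\sqrt3\times\sqrt3$ sublattice, and take $\uu_i\in\RR^2/\Lambda'$. At fixed $q_e$, the vector $\bb_e$ runs over a coset of $\Lambda'$. Poisson summation gives
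\begin{equation}
\sum_{\bb\in\Lambda'}e^{-\pi K_l|\mathbf v-\bb|^2}\propto1+\sum_{\GG\ne0}e^{-|\GG|^2/(4\pi K_l)}e^{i\GG\cdot\mathbf v}.
\label{eq:poisson}
\end{equation}
Here $\GG$ runs over the reciprocal lattice of $\Lambda'$, which is triangular with spacing $|\KK|=4\pi/3$. The right side lies in $[1-\epsilon,1+\epsilon]$, with $\epsilon$ given by Eq.~(\ref{eq:eps}).

As $q_e$ runs over $\ZZ/3$, $k_e$ runs over all integers with the parity of $n_i-n_j$. Up to a constant, the full link weight thus obeys
\begin{equation}
(1-\epsilon)e^{J\sigma_i\sigma_j}\le W\le(1+\epsilon)e^{J\sigma_i\sigma_j}.
\label{eq:sandwich}
\end{equation}
For $K_l\to0$ we have $\epsilon\to0$, and this is the Ising model.

To locate its critical point, let $\zeta=e^{-\pi K_m/36}$. Jacobi's triple product gives
\begin{equation}
\tanh J=\frac{\sum_k(-1)^k\zeta^{k^2}}{\sum_k\zeta^{k^2}}=\prod_{m\ge1}\left(\frac{1-\zeta^{2m-1}}{1+\zeta^{2m-1}}\right)^2 ,
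\end{equation}
so $dJ/dK_m>0$. Poisson summation of the two sums gives
\begin{equation}
\tanh J(K_m)=e^{-2J(324/K_m)} .
\end{equation}
At $K_m=18$ this reads $\tanh J=e^{-2J}$, whose solution is $e^{2J_c}=1+\sqrt2$.

{\em Statement (i) --} Lower $K_l$ to zero. By monotonicity, $\langle\sigma_i\sigma_j\rangle$ is at least the Ising correlation at $J(K_m)>J_c$.

{\em Statement (ii) --} Raise $K_m$ to infinity. Then $k\equiv0$ and $d\xx\in\Lambda'$. This is a nearest-neighbor model for $\uu$ with the weight (\ref{eq:poisson}) at stiffness $K_l'$. Each Bragg correlation becomes that of $e^{-i\GG\cdot\uu}$, whose average over translations vanishes. For $K_l'\le0.48$ we have $t<0.055$ and $\epsilon<0.332$. The result on nearly constant weights gives exponential decay.

{\em Statement (iii) --} Work at $(K_l',K_m')$. Write $W=W_0+(W-W_0)$ with $W_0=(1-\epsilon)e^{-J}$, and call a link closed when $W_0$ is chosen. The spins of any open cluster can be flipped without changing the weight. Hence $\langle\sigma_i\sigma_j\rangle$ is at most the probability that $i$ and $j$ are connected.

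Given the states of all other links, a link is closed with probability $W_0/\overline W$. Here $\overline W$ is the mean of its weight in the ensemble without that link. By Eq.~(\ref{eq:sandwich}), $\overline W\le(1+\epsilon)e^J$. If its ends are not otherwise connected, cluster flips improve this to $\overline W\le(1+\epsilon)\cosh J$. With $\rho=(1-\epsilon)/(1+\epsilon)$, the probability of being closed is thus at least
\begin{equation}
\rho\,e^{-2J}\quad\text{or}\quad\frac{2\rho}{1+e^{2J}},
\label{eq:closed}
\end{equation}
for connected and unconnected ends, respectively.

Define $\tilde J$ by $1+e^{2\tilde J}=(1+e^{2J})/\rho$. In the random-cluster representation of the Ising model at $\tilde J$, the corresponding probabilities are $e^{-2\tilde J}$ and $2/(1+e^{2\tilde J})$. Neither exceeds its counterpart in Eq.~(\ref{eq:closed}). By Holley's theorem \cite{Grimmett}, that random-cluster model stochastically dominates our open links. Its connection probability is the Ising correlation at $\tilde J$. Finally, Eq.~(\ref{eq:para}) is the condition $\tilde J<J_c$.

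{\em Statement (iv) --} Lower $K_m$ to zero, so that the only constraint is $d\xx\in\Lambda$. In a basis of primitive vectors,
\begin{equation}
|\xx|^2=x_1^2+x_2^2+x_1x_2\ge\tfrac12(x_1^2+x_2^2).
\end{equation}
The smaller form describes two independent Villain models for the angles $2\pi u_1$ and $2\pi u_2$, with $\beta=K_l/4\pi$. Their correlation bounds that of the first density peak from below.

\section{Mapping to two Ising models}
\label{app:twoIsing}

The weights (\ref{eq:weights}) define a free-fermion eight-vertex model. We use the known relation of such models to pairs of Ising models \cite{freeFermion}, which we derive here.

Take independent Ising spins $s_i$ and $s_i'$ with couplings $J_+\ge J_-\ge0$, and set $\sigma_i=s_is_i'$. A link has weight
\begin{equation}
\cosh(J_++J_-\sigma_i\sigma_j)+s_is_j\sinh(J_++J_-\sigma_i\sigma_j).
\end{equation}
Sum over $s$ at fixed $\sigma$. The links on which the second term is chosen must meet every site an even number of times. They are therefore the domain walls of a face variable $\tau$, with the outer face held fixed.

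Let $S=J_++J_-$ and $D=J_+-J_-$. For $\sigma_i=\sigma_j$, the weights without and with a $\tau$ wall are $\cosh S$ and $\sinh S$. For $\sigma_i\ne\sigma_j$ they are $\cosh D$ and $\sinh D$. Dividing by $\cosh D$ gives Eq.~(\ref{eq:weights}), with
\begin{equation}
g=\frac{\cosh S}{\cosh D},\qquad f=\frac{\sinh S}{\cosh D},\qquad y=\tanh D .
\end{equation}
These obey $g^2=1+f^2-y^2$. Every pair $f\ge1>y\ge0$ is obtained, with $S>D$. Expanding $\sinh2J_\pm=\sinh(S\pm D)$ gives Eq.~(\ref{eq:Jpm}).

Up to an analytic term, the free energy is thus the sum of two Onsager free energies. The correlation $\langle\sigma_i\sigma_j\rangle$ is the product of two Ising correlations.

For $y>0$, Eq.~(\ref{eq:Jpm}) gives $\sinh2J_+>1$. Since $g>f$, we have $\partial_f(f-gy)=1-yf/g>0$, so $J_-$ has a positive derivative in $y_6$. At $y_6=y$ one finds $g=\sqrt2+y$ and $f-gy=1-y^2$, so that $J_-=J_c$. At small fugacities, $\sinh2J_\pm\simeq1+\sqrt2(y_6\pm y)$, which gives Eq.~(\ref{eq:op}).

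\section{Disclinations}
\label{app:discl}

{\em Exact reduction --} In Eq.~(\ref{eq:Hdisc}), define
\begin{align}
\chi_e&=3(\phi_i-\phi_j)-\pi r_e,\\
\pi k_e/3&=\theta_i-(-1)^{r_e}\theta_j-2\pi q_e .
\end{align}
Then $k_e=n_i-n_j-6q_e$ for even $r_e$, and $k_e=n_i+n_j+1-6q_e$ for odd $r_e$. In both cases, $k_e$ runs over all integers with the parity of $m=r_e+n_i-n_j$. Also, $\chi_e=\Phi_i-\Phi_j-\pi m$. Summing over $k_e$ gives Eq.~(\ref{eq:KLG}).

Before this sum is taken, the energy is
\begin{equation}
H=\sum_e\Big[\frac{K_A}{18}\chi_e^2+\frac\kappa2k_e^2\Big].
\label{eq:Hchi}
\end{equation}
The combination $\omega_e=\chi_e+\pi k_e$ equals $\Phi_i-\Phi_j$ modulo $2\pi$, and the only constraint is $d\omega\in2\pi\ZZ$. Monotonicity therefore applies to the correlations of $\Psi_3=e^{i\Phi}$ and $\Psi_6=e^{2i\Phi}$.

{\em Statement (v) --} Lower $K_m$ to zero, so that $J=0$. Equation (\ref{eq:KLG}) becomes the Villain weight for $2\Phi$, with $\beta=K_A/36$.

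{\em Statement (vi) --} For the upper bound, raise $K_A$ to infinity. Then $\chi\equiv0$ and $dk$ is even, so the $\Psi_3$ correlation becomes the Ising correlation at $J(K_m)$.

For the lower bound, the Cauchy-Schwarz inequality gives
\begin{equation}
\frac{K_A}{18}\chi^2+\frac\kappa2k^2\ge\frac{\beta}{2}\omega^2,\qquad\frac1\beta=\frac9{K_A}+\frac{18\pi}{K_m}.
\end{equation}
The left side is therefore at least $\frac12[(1-\delta)\beta\omega^2+\delta\kappa k^2]$ for any $0<\delta<1$. With this smaller form, $\omega$ decouples from $k$ and describes the Villain model at coupling $(1-\delta)\beta$. Taking $\delta$ small gives Eq.~(\ref{eq:triatic}).

{\em Statement (vii) --} The Fourier series of the link weight is proportional to $\big(\sum_k\zeta^{k^2}\big)(1+V)$, where
\begin{equation}
V=2\sum_{s\ge1}\lambda_s\,e^{-9s^2/(2K_A)}\cos s(\Phi_i-\Phi_j).
\end{equation}
Here $\lambda_s=1$ for even $s$, and $\lambda_s=\lambda\equiv\tanh J\in[0,1]$ for odd $s$. For $K_A\le5/2$ we have $|V|<0.333$, so the result on nearly constant weights applies.

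Now let $K_A\le2/3$, and allow complex $\lambda$ with $|\lambda|\le2$. Then $|V|\le v=0.005$. Expanding $\prod_e(1+V_e)$ gives a gas of connected link sets that may not share sites. A set with $L$ links has at most $2L$ sites and a weight of modulus at most $v^L$. At most $16^L$ such sets contain a given site, since each is traced by a walk of $2L$ steps.

By the Koteck\'y-Preiss criterion \cite{KP}, the cluster expansion converges uniformly in the volume if the sum of $|{\rm weight}|\,e^{({\rm number\ of\ sites})/2}$ over the sets containing any one site is at most $1/2$. In our case this sum is at most
\begin{equation}
\sum_{L\ge1}(16ev)^L<0.28 .
\end{equation}
The free energy of the gas is therefore analytic for $|\lambda|<2$. The remaining single-link term, $\ln\sum_k\zeta^{k^2}$, is analytic for $K_m>0$, as is $\lambda$.

\section{Non-local order}
\label{app:hidden}

The lattice configuration $\mathcal L$ consists of $(\uu,\bb)$ in Eq.~(\ref{eq:H}), and of $(\phi,r,q\ {\rm mod}\ 1)$ in Eq.~(\ref{eq:Hdisc}). On each link it determines the map $U_e:\theta\mapsto(-1)^{r_e}\theta+2\pi q_e$, with $r_e=0$ in the first model. These maps lie in a group, $\ZZ_6$ or $S_3$ respectively, that acts freely and transitively on the six clock states. We can thus write $\theta_i=g_i\theta_*$ uniquely, for a fixed reference state $\theta_*$. If $k_e=0$, then $g_i=U_eg_j$.

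{\em Large stiffness --} In both models $H\ge\frac\kappa2\sum_ek_e^2$. Fix $L$ links and a sign $s_e$ on each. Equation (\ref{eq:domination}) gives $\langle e^{\kappa\sum s_ek_e}\rangle\le e^{\kappa L/2}$. Hence $\sum s_ek_e\ge L$ has probability at most $e^{-\kappa L/2}$. Summing over the signs,
\begin{equation}
P(k_e\ne0\text{ on all $L$ links})\le\big(2e^{-\kappa/2}\big)^L .
\label{eq:sparse}
\end{equation}

Draw $\mathcal L$ from equilibrium, and then draw two magnetic configurations independently, given $\mathcal L$. Each replica obeys Eq.~(\ref{eq:sparse}). Call a link good if $k_e=k_e'=0$, and bad otherwise. Along good links $g_i'^{-1}g_i$ is constant. Hence $g_ig_j^{-1}=g_i'g_j'^{-1}$ whenever a good path joins $i$ to $j$.

We bound the probability that no such path exists by a contour count, like that used for the toric code \cite{DKLP}. If $L$ given links are all bad, one replica has $k\ne0$ on at least half of them. This has probability at most $2\cdot2^L(2e^{-\kappa/2})^{L/2}$. At most $(L/2)3^{L-1}$ dual circuits of length $L$ surround a given site. The probability of a bad circuit around $i$ or $j$ is therefore at most
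\begin{equation}
\frac23\sum_{L=4,6,\dots}L\,R^L,\qquad R=6\sqrt2\,e^{-\kappa/4}.
\end{equation}
For $K_m\ge72$ we have $\kappa\ge4\pi$ and $R<0.367$, and the sum is below $0.061$. A separating contour may instead end on the boundary. It must then cross a fixed path from $i$ to $j$, so its length diverges with the volume and its contribution vanishes.

The two replicas thus agree on $g_ig_j^{-1}$ with probability at least $0.939$. Let $P(g|\mathcal L)$ be the conditional distribution of $g_ig_j^{-1}$. Then
\begin{equation}
\big\langle\max_gP(g|\mathcal L)\big\rangle\ge\Big\langle\sum_gP(g|\mathcal L)^2\Big\rangle\ge0.939 .
\end{equation}
Choose $\hat g_{ij}$ to be the most likely value given $\mathcal L$. This yields $C_{ij}\ge2(0.939)-1>0.87$.

{\em Small stiffness --} For $E_m=0$ and fixed $\mathcal L$, the spins have nearest-neighbor weights proportional to
\begin{equation}
1+2\sum_{s\ge1}e^{-\pi s^2/K_m}\cos s(\theta_i-U_e\theta_j).
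\end{equation}
These are invariant under the spin flip. For $K_m\le1.7$ they lie within $0.32$ of unity. Since $e^{i\theta_i}$ is odd under the flip, the result on nearly constant weights gives exponential decay, uniformly in $\mathcal L$ and $\hat g$.

\section{Generalization to other magnetic patterns}
\label{app:general}

{\em Other clock models --} Consider a $p$-state clock model in which a dislocation binds $1/h$ of a vortex, where $h$ divides $p$. At $K_l=0$ and zero core energy, a link has weight $\sum_ke^{-\pi K_mk^2/p^2}$, with $k$ fixed modulo $p/h$ by its two ends. This is exactly the $(p/h)$-state Villain clock model. For $p=h$ there is no transition. For the four-state model on the square lattice considered in Ref.~\onlinecite{SP}, $p=4$ and $h=2$. Equation (\ref{eq:J}) then holds with 36 replaced by 16. There is an Ising transition exactly at $K_m=8$, with order parameter $e^{2i\theta}$.

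{\em Three classes --} Let $z$ be a commensurate height pattern, and suppose that the ordered states are the translates of $z$ and of $-z$. Let $w$ be a positive link weight that is invariant under the lattice symmetries and the spin flip. As in Eq.~(\ref{eq:Hdisc}), the molten system has the link weight
\begin{equation}
\sum_{r\in\ZZ}e^{-K_A(\phi_i-\phi_j-r\alpha)^2/2}\sum_Tw(z_i,T\mathcal R^rz_j).
\end{equation}
Here $\mathcal R$ is the elementary rotation, by the angle $\alpha$, and $T$ runs over translations modulo the magnetic cell. The inner sum depends only on the translation classes of $z_i$ and $\mathcal R^rz_j$. There are three cases.

(a) If $-z$ is a translate of $z$, there is one class. The inner sum is constant, and the magnetism drops out of the link weight.

(b) If there are two classes $\sigma=\pm1$ and $\mathcal R$ exchanges them, the inner sum is proportional to $e^{J(-1)^r\sigma_i\sigma_j}$ for some $J$. We recover Eq.~(\ref{eq:KLG}), with a rescaled $K_A$.

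(c) If there are two classes and $\mathcal R$ preserves them, the inner sum is proportional to $e^{J\sigma_i\sigma_j}$. The model is a product of a Villain model and an Ising model. For $J>J_c$ the spin-flip symmetry is broken at every $K_A$, including in the isotropic liquid.

The ferrimagnetic pattern $(+,-,-)$, which is selected by the opposite sign of the clock term, belongs to class (c). Its transition stays at $K_m=18$ for all $K_A$. However, no symmetry forbids it a net moment.

{\em A compensated liquid --} Take a $5\times5$ cell of the square lattice. Put $z=+1$ on the site $(2,1)$ and on its images under $90^\circ$ rotations about the origin. Put $z=-1$ on $(1,2)$ and its images, and $z=0$ elsewhere. This pattern is rotation invariant and odd under $x\leftrightarrow y$, so it is compensated by symmetry. It changes under a unit translation, so every elementary dislocation frustrates it.

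No translation can reverse the pattern, because $Tz=-z$ would imply $z=T^5z=-z$. It is therefore in class (c). Take $w(z,z')=e^{\mu\,z\cdot z'}$, where $z\cdot z'$ is the overlap in one cell. Then
\begin{equation}
e^{2J}=\frac{\sum_Te^{\mu\,z\cdot Tz}}{\sum_Te^{-\mu\,z\cdot Tz}} .
\end{equation}
At $\mu=0$ we have $J=0$. Since $-z\cdot Tz<z\cdot z$ for every $T$, the coupling $J$ diverges as $\mu\to\infty$, and so it crosses $J_c$. At small $K_A$, the resulting phase has neither positional nor orientational order, and it breaks the spin-flip symmetry. The product of the flip and a reflection remains unbroken, so it has no net moment.

\end{document}
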